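# The exact complexity of expected window mean-payoff in Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordais, Guha and Raskin showed that optimising the expected direct window mean-payoff in a Markov decision process is PSPACE-hard. Their algorithm takes exponential time when the window length is in unary, and doubly exponential time when it is in binary. We determine the complexity for every encoding of the window length and the weights. With a binary window length the problem is EXPSPACE-complete, even for weights in {0,1}. With a unary window length it is EXPTIME-complete for binary weights and PSPACE-complete for unary weights. We also show that the prefix-independent problem is PSPACE-complete for binary window lengths, and that the direct threshold-probability problem of Brihaye et al. is PSPACE-complete.

## 1. Problem and results

A Markov decision process (MDP) $\Gamma$ has finitely many states, one of them initial. Each state has a finite nonempty set of actions. An action is a rational probability distribution over pairs (integer weight, next state). Parallel transitions can be removed by storing the last weight in the state. A strategy of the controller maps histories to actions.

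Fix a window length $\ell\ge1$. For a weight sequence $w_1w_2\cdots$, put $S_u=w_1+\dots+w_u$ and

$$
v_u=\max_{1\le k\le \ell}\frac{S_{u+k}-S_u}{k},\qquad f=\inf_{u\ge0}v_u,\qquad g=\liminf_{u\to\infty}v_u .
$$

We call $v_u$ the value of the window at $u$. The function $f$ is the *direct fixed window mean-payoff* of [1], and $g$ is its prefix-independent version.

The problem **DIRECT** asks, given $\Gamma$, $\ell$ and a rational $\theta$, whether $\sup_\sigma\mathbb E^\sigma[f]\ge\theta$. Probabilities and thresholds are always written in binary.

### Previous results

Window objectives were introduced for games by Chatterjee, Doyen, Randour and Raskin [2]. For MDPs with weights in $[0,W]$, Bordais, Guha and Raskin [1] proved the following.

* DIRECT is solvable in time polynomial in $|\Gamma|(W+1)^\ell$. This gives EXPTIME for unary $\ell$ and 2EXPTIME for binary $\ell$.
* DIRECT is PSPACE-hard for unary $\ell$ and binary weights.
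* The optimal expectation of $g$ is computable in time polynomial in $|\Gamma|$ and $\ell$.

Brihaye, Delgrange, Oualhadj and Randour [3] studied whether $\sup_\sigma\mathbb P^\sigma[f\ge\lambda]\ge\theta$, for unary $\ell$ and binary weights. They showed that this problem is PSPACE-hard and in EXPTIME.

Later work [4–6] concerns prefix-independent objectives. To my knowledge, none of the gaps above has been narrowed. The remaining variant in [1], with bounded windows, is equivalent to mean-payoff games and is not considered here.

### New results

**Theorem 1.** DIRECT has the following complexity under polynomial-time many-one reductions.

| | $\ell$ in unary | $\ell$ in binary |
|---|---|---|
| weights in unary, or in $\{0,1\}$ | PSPACE-complete | EXPSPACE-complete |
| weights in binary | EXPTIME-complete | EXPSPACE-complete |

In particular, no algorithm runs in time polynomial in $|\Gamma|$ and $\ell$. In [1] this conclusion required the assumption P ≠ PSPACE.

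The upper bounds follow from the next theorem.

**Theorem 2.** For weights in $[0,W]$ with $W\ge1$, DIRECT can be solved

1. in time $\mathrm{poly}(|\Gamma|)\cdot2^{O(\min\{\ell\log(W+1),\ (W\ell^2)^{1/3}\})}$;
2. in space $\mathrm{poly}(|\Gamma|,W,\ell)$.

For bounded weights, part 1 lowers the dependence on $\ell$ from $2^{O(\ell)}$ to $2^{O(\ell^{2/3})}$.

**Theorem 3.**

1. For unary $\ell$ and binary weights, deciding $\sup_\sigma\mathbb P^\sigma[f\ge\lambda]\ge\theta$ is PSPACE-complete.
2. For binary $\ell$, deciding $\sup_\sigma\mathbb E^\sigma[g]\ge\theta$ is PSPACE-complete, even for weights in $\{0,1\}$.

The main work is the EXPSPACE lower bound. The controller stores exponentially many bits in the slopes of a concave curve of partial sums. One bit can later be read by letting exactly the right windows expire. Randomly triggered tests force her to draw the curve correctly.

## 2. Preliminaries

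Adding a constant to all weights adds that constant to $f$ and $g$. We also use the following immediate fact.

**(F)** If all weights are at least $a$, and all but finitely many equal $a$, then $f=a$.

Finite MDPs with the ordinary mean-payoff objective have optimal memoryless strategies and can be solved in polynomial time [7].

**Lemma 4.** Let the weights lie in $[0,W]$ with $W\ge1$. Replace each weight $w$ by the block $0^{W-w}1^w$, and replace $\ell$ by $W\ell$. Then $f$ and $g$ are divided by $W$.

*Proof.* Plot the partial sums of the new sequence. Within each block the graph lies on or below the chord joining the block's endpoints.

Draw the line of slope $v_u/W$ through the point at time $Wu$. The next $\ell$ block endpoints lie on or below this line, and one of them, $P$, lies on it. Hence the whole graph over $[Wu,W(u+\ell)]$ lies on or below the line.

So the new window at $Wu$ has value exactly $v_u/W$. Every window starting strictly between $Wu$ and $W(u+1)$ has value at least $v_u/W$, as witnessed by $P$. ∎

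Thus hardness for polynomially bounded weights implies hardness for weights in $\{0,1\}$, under either encoding of $\ell$.

## 3. Upper bounds

Every window value lies in

$$
\Lambda=\{a/k:\ a,k\in\mathbb Z,\ 1\le k\le\ell,\ 0\le a\le kW\},\qquad |\Lambda|\le2W\ell^2 .
$$

Fix $\lambda\in\Lambda$ and a weight sequence. Put

$$
\lambda_t=\min(\lambda,v_0,\dots,v_{t-\ell}),
$$

so that $\lambda_t=\lambda$ for $t<\ell$. Let $a_t$ be the last maximiser of $S_u-\lambda_tu$ over $0\le u\le t$. Both quantities depend only on the first $t$ weights. We have

$$
a_t>t-\ell\qquad\text{and}\qquad a_{t+1}\ge a_t. \tag{1}
$$

Indeed, $a_t\le t-\ell$ would give $v_{a_t}<\lambda_t$, contrary to the definition of $\lambda_t$. The second inequality follows from

$$
S_{a_t}-S_u\ \ge\ \lambda_t(a_t-u)\ \ge\ \lambda_{t+1}(a_t-u)\qquad(u<a_t). \tag{2}
$$

### Proof of Theorem 2(1)

Take $\lambda=W$, so that $\lambda_t$ is eventually equal to $f$. Let $C_t$ be the upper convex hull of the points $(u,S_u)$ with $a_t\le u\le t$, taken up to translation.

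We claim that $(\lambda_t,C_t)$ and $w_{t+1}$ determine $(\lambda_{t+1},C_{t+1})$. Let $C'$ be the upper hull after adding the new point. By (1), its width is at most $\ell$.

* If the width is $\ell$, then $v_{t+1-\ell}$ is the first slope of $C'$. This determines $\lambda_{t+1}$.
* Otherwise $u=t+1-\ell$ is less than $a_t$. Either $u<0$, or $v_u\ge\lambda_t$ by (2). Hence $\lambda_{t+1}=\lambda_t$.

Since $a_{t+1}\ge a_t$, we obtain $C_{t+1}$ by deleting from $C'$ all edges of slope at least $\lambda_{t+1}$. This proves the claim.

Form the product of $\Gamma$ with the memory $(\lambda_t,C_t)$, and give it reward $\lambda_t$. The ordinary mean payoff of the product is $f$. It remains to count the possible hulls.

A hull is determined by a word of fewer than $\ell$ weights, so there are at most $(W+1)^\ell$ hulls. It is also determined by its set of maximal edge vectors $(k,a)$. These satisfy $0\le a\le kW$ and have total width below $\ell$. So, for every $\beta>0$, the number of hulls is at most

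$$
e^{\beta\ell}\prod_{k\ge1}(1+e^{-\beta k})^{2kW}\le\exp\Big(\beta\ell+2W\sum_{k\ge1}ke^{-\beta k}\Big)\le\exp(\beta\ell+2W/\beta^2).
$$

Taking $\beta=(W/\ell)^{1/3}$ gives $\exp(3(W\ell^2)^{1/3})$. ∎

### Proof of Theorem 2(2)

Call $t\ge1$ a *cut* if $a_t=t$. This adapts the decomposition into closed windows from [2] to a threshold that changes during the play.

At a cut, (2) gives $v_u\ge\lambda_t$ for $t-\ell<u<t$. Therefore

$$
\lambda_t=\min(\lambda,v_0,\dots,v_{t-1}). \tag{3}
$$

There is always a cut by time $N=\ell|\Lambda|$. To see this, note that the nonincreasing sequence $\lambda_0,\lambda_\ell,\dots,\lambda_N$ has two equal consecutive terms $\lambda_T=\lambda_{T+\ell}$. By (1), $t=a_{T+\ell}$ exceeds $T$. Hence $\lambda_t=\lambda_{T+\ell}$, and $t$ is a cut.

Define an MDP $\Gamma^*$ whose states are the pairs $(s,\lambda)$, with $s$ a state of $\Gamma$ and $\lambda\in\Lambda$. An action at $(s,\lambda)$ is a strategy for playing $\Gamma$ from $s$ until the first cut $t$. It leads to $(s_t,\lambda_t)$, where $s_t$ is the state reached. Different paths to the same pair are regarded as parallel transitions. The reward at $(s,\lambda)$ is $\lambda$.

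By (3), the optimal mean payoff of $\Gamma^*$ is

$$
V(s,\lambda)=\sup_\sigma\mathbb E_s^\sigma[\min(\lambda,f)].
$$

In the rest of this proof, "polynomial" means polynomial in $|\Gamma|,W,\ell$. The MDP $\Gamma^*$ has polynomially many states and finitely many actions. Its probabilities are integer multiples of $\Delta^{-N}$, where $\Delta$ is the product of the denominators in $\Gamma$. An optimal memoryless strategy thus induces a Markov chain of polynomial size. Hence $V$ has polynomial bit length.

For a vector $U$, let $(\mathcal BU)(s,\lambda)$ be the maximum, over actions of $\Gamma^*$, of the expected value of $U$ at the next state. The vector $V$ satisfies

$$
U(s,\lambda)\le\min\{\lambda,\ (\mathcal BU)(s,\lambda)\}\quad\text{for all }(s,\lambda). \tag{4}
$$

Conversely, let $U$ satisfy (4), and play actions attaining $\mathcal BU$. Then $U$ at the starting state is at most the expectation of $U$ after $j$ steps. That is at most the expected reward after $j$ steps. Letting $j\to\infty$ gives $U\le V$.

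So it suffices to guess $U$ of polynomial bit length, check (4), and check $U(s_{\rm init},W)\ge\theta$. Each entry of $\mathcal BU$ is computed by depth-first backward induction on a tree of histories of depth at most $N$. This takes polynomial space. Savitch's theorem completes the proof. ∎

Theorem 2 gives all the upper bounds in Theorem 1.

### Proof of Theorem 3(1)

Keep the threshold $\lambda$ fixed. Let $\Gamma^*$ now have the states of $\Gamma$, with reward 1, and an absorbing state $\bot$, with reward 0. An action plays $\Gamma$ until the first $t\ge1$ with $S_t\ge\lambda t$. If there is no such $t\le\ell$, it leads to $\bot$.

At such a first $t\le\ell$, every $u<t$ satisfies $S_t-S_u\ge\lambda(t-u)$. Hence $f\ge\lambda$ exactly when $\bot$ is never reached. The preceding argument applies with $N=\ell$, and uses space polynomial in $\ell$ and the input size. Hardness is proved in [3]. ∎

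## 4. PSPACE-hardness for unary window length and weights

Take a quantified Boolean formula with variables $x_1,\dots,x_n$ and a CNF matrix. Number the literals $x_i$ and $\neg x_i$ as $2i-1$ and $2i$. Put $B=4n+1$ and $\ell=2n+2$.

As in games against nature [8], the controller assigns the existential variables and fair coins assign the universal ones, in quantifier order. The first $2n$ weights are $w_j=y_j-2j$, where $y_j\in\{0,1\}$ is the truth value of literal $j$.

Chance then picks a clause uniformly, and the controller picks a literal $j$ in it. Both steps have weight $-B$. There are two continuations.

* With probability $1/(B+1-2j)$, the weights are $-B$ up to step $j+\ell-1$, and $\ell B$ from then on.
* Otherwise the weights are $-B$ forever, and $f=-B$.

In the first case, a window at $u<j$ sees nonincreasing weights, so $v_u=w_{u+1}$. A window at $u\ge j$ contains a weight $\ell B$, so $v_u\ge0$. Thus $f=y_j-2j$.

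Choosing literal $j$ therefore has expected payoff

$$
-B+\frac{B+y_j-2j}{B+1-2j}.
$$

This equals $1-B$ if the literal is true, and is smaller otherwise. So the optimal value is at least $1-B$ exactly when the formula is true. Lemma 4 reduces the weights to $\{0,1\}$. ∎

## 5. Enforcing a protocol

The next two lower bounds use a common lemma.

A *protocol* is a finite graph with integer edge weights, an initial vertex and a vertex $\mathsf{end}$. Every vertex other than $\mathsf{end}$ has outgoing edges and belongs to the controller or to an opponent. A *history* is a finite path from the initial vertex.

A finite, nonempty, prefix-closed set of histories is designated *honest*. This set is used only in the analysis. The controller *wins* if she can force the play to reach $\mathsf{end}$ along an honest history.

Each edge $e$ has a *test*, which is an MDP $T_e$. For a history $he$, let $\mathrm{test}(he)$ be the optimal expectation of $f$ when the weights of $he$ are followed by a play of $T_e$.

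**Lemma 5.** Suppose we are given a protocol and its tests, with all weights in $[-W,W]$ and $W\ge1$. Suppose we are also given, in binary, an integer $K\ge1$ and rationals $\Phi_0$, $\mu_e>0$ and $\varphi_e$. Define

$$
\Phi(\text{empty history})=\Phi_0,\qquad \Phi(he)=\mu_e\Phi(h)+\varphi_e .
$$

Assume that, for every honest $h$ and every edge $e$ extending it,

$$
\begin{aligned}
\mathrm{test}(he)&=\Phi(he)&&\text{if $he$ is honest},\\
\mathrm{test}(he)&\le\Phi(he)-1/K&&\text{otherwise}.
\end{aligned}\tag{5}
$$

Then one can construct in polynomial time an MDP with weights in $[-3W,3W]$ and a rational $\theta$, such that $\sup_\sigma\mathbb E^\sigma[f]\ge\theta$ if and only if the controller wins the protocol.

*Proof.* Increase $K$ so that $W$ and all $\mu_e$, $1/\mu_e$, $|\varphi_e|$ are at most $K$. Put $\varepsilon=1/(8K^2)$. Let $\eta_e=0$ if $e$ enters $\mathsf{end}$, and $\eta_e=1/(100K^5)$ otherwise. Put

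$$
\tau_e=\varepsilon\Big(\frac1{\mu_e}-\eta_e\Big),\qquad \rho_e=-2\tau_e-\frac{\varepsilon\varphi_e}{\mu_eW}.
$$

Then $\tau_e\ge1/(16K^3)$ and $\tau_e+|\rho_e|\le4\varepsilon K^2=1/2$.

In the MDP, the controller chooses the edge at her vertices. At the opponent's vertices the edge is chosen uniformly at random. Playing $e$ produces the weight of $e$ and leads to

* the target of $e$, with probability $\eta_e$;
* the initial state of $T_e$, with probability $\tau_e$;
* an absorbing loop of weight $-W$, with probability $(1-\eta_e-\tau_e+\rho_e)/2$;
* an absorbing loop of weight $-3W$, with probability $(1-\eta_e-\tau_e-\rho_e)/2$.

By (F), the two loops contribute $R_e=-2W(1-\eta_e-\tau_e)+W\rho_e$ to the expectation. Put $\Psi(h)=-2W+\varepsilon\Phi(h)$. Substituting the definitions gives

$$
\eta_e\Psi(he)+\tau_e\Phi(he)+R_e=\Psi(h). \tag{6}
$$

Let $V(h)$ be the optimal expectation of $f$, given that the MDP has followed $h$ and is still in the protocol. For honest histories that reach $\mathsf{end}$, set $V=\Psi$ by convention. Playing $e$ after $h$ has optimal value $\eta_eV(he)+\tau_e\mathrm{test}(he)+R_e$, where the first term is absent if $\eta_e=0$. By (6), this equals

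$$
\Psi(h)+\eta_e\big(V(he)-\Psi(he)\big)+\tau_e\big(\mathrm{test}(he)-\Phi(he)\big). \tag{7}
$$

We claim that $V(h)\le\Psi(h)$ for every honest $h$, with equality exactly when the controller wins from $h$. We use backward induction on the finite tree of honest histories.

Suppose $he$ is honest. The last term of (7) vanishes. By induction, (7) is at most $\Psi(h)$, with equality exactly when she wins from $he$.

Suppose $he$ is dishonest. We have $V(he)\le W$ and $\Phi(he)\ge\mathrm{test}(he)\ge-W$. Hence (7) is at most

$$
\Psi(h)+4K\eta_e-\frac{\tau_e}{K}\ \le\ \Psi(h)+\frac1{25K^4}-\frac1{16K^4}\ <\ \Psi(h).
$$

Finally, $V(h)$ is the maximum of the quantities (7) at a controller vertex, and their average at an opponent vertex. This proves the claim. Take $\theta=-2W+\varepsilon\Phi_0$. ∎

## 6. EXPTIME-hardness for unary window length

A *countdown game* is a graph with positive integer edge labels, an initial vertex and an initial counter value $c_0$. All numbers are in binary. With counter value $c$, the controller picks a label $d\le c$ that occurs on an outgoing edge. The opponent picks an outgoing edge with that label, and the counter becomes $c-d$. The controller wins if the counter reaches 0. Deciding the winner is EXPTIME-complete [9, Theorem 4.5].

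Let $N=2^k$ be the least power of two exceeding $c_0$ and all labels. Put $\ell=k+3$. A *round* is a sequence of $\ell$ weights

$$
\ell\cdot\big(-4N,\ z_0,\ 2z_1,\ \dots,\ 2^{k-1}z_{k-1},\ 0,\ 4N+a\big),\qquad z_j\in\{0,1\},\quad |a|\le N .
$$

Its mean is $z+a$, where $z=\sum_j2^jz_j$. Every nonempty proper prefix has mean at most $-3N$. Every nonempty proper suffix has mean at least $3N$. So a finite sequence of rounds, followed by a constant weight $b\le c_0$ forever, has

$$
f=\min(b,\ \text{the means of the rounds}). \tag{8}
$$

**The protocol.** At a vertex of the countdown game, with counter value $c$, the controller has two options. She may take an edge of weight 0 to $\mathsf{end}$, which is honest exactly when $c=0$. Otherwise she starts a round with $a=0$:

1. On the first edge she picks an outgoing label $d$.
2. On the next $k$ edges she picks the bits of $z$.
3. The next edge is the *check*. It is honest exactly when $z+d=c$.
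4. On the last edge the opponent picks a $d$-labelled successor. The new counter value is $z$.

No other edge affects honesty. The protocol graph stores $d$, but it stores neither $c$ nor $z$.

Along honest histories the counter strictly decreases and stays nonnegative. Hence there are finitely many honest histories, and $c$ is the minimum of $c_0$ and the means of the completed rounds. The controller wins the protocol exactly when she wins the countdown game.

**The tests.** Within a round, let $z$ denote the value of the bits chosen so far. Let $F(a)$ be the test that completes the round with zeros and last weight $\ell(4N+a)$, and then produces $c_0$ forever. By (8), its value is $\min(c,z+a)$.

Let $F_\pm$ run $F(N)$ or $F(-N)$ with equal probability. Its value is $(c+z-N)/2$. Set $\Phi_0=c_0$ and use the following data.

| edge | test | test value | $\Phi$ after the edge | update of $\Phi$ |
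|---|---|---|---|---|
| first edge | $F_\pm$ | $(c-N)/2$ | $(c-N)/2$ | $\Phi/2-N/2$ |
| bit $z_j$ | $F_\pm$ | $(c+z-N)/2$ | $(c+z-N)/2$ | $\Phi+2^{j-1}z_j$ |
| check | $F(d)$ | $\min(c,z+d)$ | $(c+z+d)/2$ | $\Phi+(N+d)/2$ |
| last edge | $c_0$ forever | $z$ | $z$ | $\Phi-d$ |
| edge to $\mathsf{end}$ | $0$ forever | $0$ | $c$ | $\Phi$ |

The fourth row uses the honesty of the preceding check. For the third row, note that

$$
\min(c,z+d)=\tfrac12(c+z+d)-\tfrac12|c-z-d| .
$$

Thus (5) holds with $K=2$. Since $\ell=k+3$ is polynomial in the input size, Lemma 5 gives EXPTIME-hardness for unary $\ell$. ∎

## 7. EXPSPACE-hardness for binary window length

### 7.1 Delay games

A *delay game* consists of a finite two-player game graph without dead ends, edge labels in $\{0,1\}$, an initial vertex, a target set $F$, and binary integers $1\le d<n$. The players make $n$ moves, producing labels $b_1,\dots,b_n$. The controller wins if the last vertex is in $F$ and

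$$
b_i\vee b_{i+d}=1\qquad(1\le i\le n-d). \tag{9}
$$

**Lemma 6.** Deciding the winner of a delay game is EXPSPACE-hard.

*Proof.* EXPSPACE equals alternating exponential time [10]. Take a one-tape alternating machine and an input. Choose $D=2^{\mathrm{poly}}$ so that the input length and the length of every branch are at most $D-3$. Let $\Sigma$ consist of the tape symbols, the pairs (state, tape symbol), and two markers $\star$ and $\#$.

We first describe a game with a finite control that lasts $D^2$ rounds. In round $j$ the controller claims a letter $r_j\in\Sigma\cup\{\bot\}$, and a letter $o_j\in\Sigma$ is written. She must satisfy

$$
r_{j+D}\in\{\bot,o_j\}\qquad(1\le j\le D^2-D). \tag{10}
$$

The finite control first writes $\star$, then the initial configuration, then blanks. During this time all claims are $\bot$. At a moment of her choice after the initial configuration, the controller may claim $\star$. From then on her claims must lie in $\Sigma\setminus\{\star\}$. No second $\star$ is ever written.

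Under (10), she can claim $\star$ only in round $D+1$. A later claim fails because $o_j\ne\star$ for $j>1$. An earlier claim fails because $r_{D+1}$ must be $\bot$ or $\star$. After this claim, $r_{j+D}=o_j$ always holds. The finite control therefore sweeps repeatedly over a circular tape of $D$ cells.

The control replaces $\star$ by $\#$ and simulates one machine step per sweep. To make this possible, the controller announces each claim one round ahead, so the control knows both neighbours of the current cell. When the head cell is announced, the owner of the machine state chooses the transition.

On reading a halting state, the control records whether it is accepting, and from then on copies the tape. Let $F$ be the set of control states that record acceptance. The controller can ensure (10) and finish in $F$ exactly when the machine accepts.

Now encode each round by $q=3(|\Sigma|+1)$ moves. The first three have label 1 and are used for the players' choices. Then, for each $\sigma\in\Sigma$ in a fixed order, there are three moves with labels

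$$
[o_j=\sigma],\qquad[r_j\ne\sigma],\qquad1 ,
$$

where brackets denote truth values. Put $n=qD^2$ and $d=qD+1$. The only nontrivial instances of (9) say that $r_{j+D}=\sigma$ implies $o_j=\sigma$. Together they are exactly (10). ∎

### 7.2 The protocol

Fix a delay game. We may assume that $n$ exceeds any given constant. Let $p_1<p_2<\cdots$ be the primes that are at least 17. Let $m$ be the least product $p_1\cdots p_\kappa$ with $m\ge100n^2$. Put

$$
\ell=(38n+1)m+2n(n+1)+1,\qquad C=2nm-2n(n+1).
$$

These numbers have $O(\log n)$ bits, and $38nm\le\ell\le40nm$.

The protocol has two special *read edges*. Every other edge is *ordinary*. An ordinary edge has weight $0$ or $-1$ and carries a *guard*. A guard is a condition on the time $t$ and the total weight $S$ just after the edge. The edge preserves honesty exactly when its guard holds. The protocol graph stores neither $t$ nor $S$.

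Every guard includes the condition $t\ne23nm$. So there are finitely many honest histories, and every ordinary one-edge extension of an honest history satisfies

$$
0\le-S\le t\le23nm. \tag{11}
$$

**Stage 1: writing.** The delay game is played, and each move produces two *blocks*. A block consists of one or more edges of weight $-1$, followed by one or more edges of weight 0. It is implemented with loops that the controller chooses when to leave. Its last edge has the guard $m\mid t$, and its other edges have the guard $m\nmid t$. Honest blocks therefore have length $m$.

The first edge of the first block is the move of the delay game, chosen by its owner. Let $b$ be its label. The last edges of the two blocks have, respectively, the additional guards

$$
-S=\tfrac12(t/m+1)^2-b,\qquad -S=\tfrac12(t/m)(t/m+2).
$$

For the $i$-th move these say $-S=2i^2-b_i$ and $-S=2i(i+1)$. So the number $k_j$ of negative weights in block $j$ is forced to be

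$$
k_{2i-1}=2i-b_i,\qquad k_{2i}=2i+b_i. \tag{12}
$$

Note that $1\le k_1\le k_2\le\dots\le k_{2n}<m$.

The last edge of the second block has two versions. One requires $t\ne2nm$ and leads to the next move. The other requires $t=2nm$, is available only if the current game vertex is in $F$, and leads to Stage 2. At that point $t+S=C$.

**Stage 2: choosing a constraint.** All weights are $-1$, so $t+S=C$ is preserved. The controller loops, and then enters a *checkpoint* vertex by an edge with guard $t=(20n+1)m$.

At the checkpoint the opponent either passes or challenges. After a pass, the controller follows a loop with guard $m\nmid t$ and leaves it by one of two edges with guard $m\mid t$. One also requires $t=(21n-d+1)m$ and leads to $\mathsf{end}$. The other requires $t\ne(21n-d+1)m$ and returns to the checkpoint.

The opponent can thus challenge exactly at the times $(20n+i)m$ with $1\le i\le n-d$.

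**Stage 3: reading.** The challenge edge has weight 0. After a challenge at time $(20n+i)m$, we have

$$
t+S=C+1,\qquad t-S=\ell+(2i-1)m .
$$

The controller may now take the first read edge. Alternatively, she takes further edges of weight 0, the last of which has the guard $t+S=C+1+2dm$, and then takes the second read edge. In either case, just before the read edge,

$$
t-S=\ell+(2i'-1)m, \tag{13}
$$

where $i'=i$ for the first read edge and $i'=i+d$ for the second. A read edge has weight 1 and leads to $\mathsf{end}$. It is honest exactly when $b_{i'}=1$.

All the prescribed steps occur before time $23nm$. The controller can answer every challenge exactly when (9) holds. Hence she wins the protocol exactly when she wins the delay game.

It remains to construct tests satisfying (5).

### 7.3 Reading a bit

The test of a read edge produces weight 1 forever.

**Lemma 7.** After an honest history followed by a read edge, this test has value $-(2i'-b_{i'})/m$.

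*Proof.* Put $j=2i'-1$ and $s=-k_j/m$. By (12), we must show $f=s$. Let $t<\ell$ be the time just before the read edge. By (13),

$$
S_u=u-\ell-jm\qquad(u\ge t).
$$

We first show that every window has value at least $s$.

* If $u<jm$, then $w_{u+1}$ lies in a block $j'\le j$. Negative weights come first in a block, so the mean from $u$ to the end of that block is at least $-k_{j'}/m\ge s$.
* If $jm\le u<t$, then $S_u\le0$ and $S_{u+\ell}=u-jm\ge0$. So $v_u\ge0$.
* If $u\ge t$, then $v_u=1$.

Now put $a=(j-1)m$ and $X_u=S_u-S_a-s(u-a)$. To prove $v_a\le s$, we show $X_u\le0$ on $[a,a+\ell]$.

This holds at block endpoints because the numbers $k_j$ are nondecreasing. It holds inside blocks by convexity. After time $2nm$ the weights are nondecreasing: first $-1$, then $0$, then $1$. So $X$ is convex on $[2nm,a+\ell]$, and only the right endpoint remains to be checked. Using $k_j\le2n$ and $\ell\le40nm$,

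$$
X_{a+\ell}=-m-S_a+k_j\ell/m\le-m+2n(n+1)+80n^2\le0 .
$$

Thus $f=s$. ∎

### 7.4 Testing a congruence

**Lemma 8.** Let $c\in\{2,3\}$, $17\le p\le\ell/4$ and $0\le r<p$ be integers. One can construct in polynomial time an MDP $G(c,p,r)$, with weights in $[-1,c+p]$, that has the following property.

Suppose it is entered after $t\le2\ell/3$ weights from $\{0,-1\}$ with sum $S$. Put $x=ct-S$ and $U(y)=c-y/(2\ell)$. Then the optimal expectation of $f$ equals $U(x)$ if $x\equiv r\pmod p$, and is at most $U(x)-1/(8\ell)$ otherwise.

*Proof.* To *stop* means to produce weight $c$ forever. For $a\ge0$, put

$$
\gamma_a=\frac{a}{2(c+1)\ell+2a}.
$$

An *$a$-jump* has three outcomes.

* With probability $\gamma_a$, the play stops.
* With probability $\gamma_a$, it produces weight $-1$ forever. By (F), the payoff is then $-1$.
* Otherwise the jump *succeeds*: it produces weight $c+a$ and leads to a choice state.

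The MDP starts with an $r$-jump. At the choice state, the controller either stops or makes a $p$-jump.

Call $y_u=cu-S_u$ the *deficit* at time $u$. It equals $x$ on entry, and a successful $a$-jump lowers it by $a$. We have

$$
0\le x\le(c+1)t\le\tfrac23(c+1)\ell\le c\ell .
$$

*Stopping with deficit $y\ge0$ gives $f=c-y/\ell$.* The jumps finish by time $t+1+x/p\le2\ell/3+1+8\ell/51\le\ell$. Thus $y_u=y$ for $u\ge\ell$. Also $y_u\ge y$ for $u\ge t$, and $y_u\ge cu$ for $u\le t$. Since $y\le c\ell$,

$$
v_0=c-\min_{1\le k\le\ell}y_k/k=c-y/\ell .
$$

Every $y_u$ is nonnegative, so $v_u\ge c-(y_{u+\ell}-y_u)/\ell\ge c-y/\ell$ for all $u$. This proves the formula.

*Jumps preserve $U$ in expectation.* By the choice of $\gamma_a$,

$$
\gamma_a(c-y/\ell)+\gamma_a(-1)+(1-2\gamma_a)U(y-a)=U(y). \tag{14}
$$

Fix a strategy. Follow the branch on which all jumps succeed, until the controller stops or the deficit first becomes negative. Let $y^*$ be the deficit at that point, and let $q$ be the probability of reaching it.

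If $y^*\ge0$, the payoff there is $c-y^*/\ell=U(y^*)-|y^*|/(2\ell)$. If $y^*<0$, the play almost surely ends with constant weight $c$ or $-1$. Its expected payoff is then at most $c=U(y^*)-|y^*|/(2\ell)$. Applying (14) to each jump on the branch gives

$$
\mathbb E[f]\le U(x)-\frac{q\,|y^*|}{2\ell},\qquad\text{with equality if }y^*\ge0 .
$$

If $x\equiv r\pmod p$, the controller can arrange $y^*=0$, so the optimum is $U(x)$. Otherwise $|y^*|\ge1$. The jumps on the branch have total size at most $x+p$, and an $a$-jump fails with probability at most $a/((c+1)\ell)$. Hence

$$
q\ge1-\frac{x+p}{(c+1)\ell}\ge1-\frac23-\frac1{12}=\frac14 ,
$$

which gives the claimed gap. ∎

### 7.5 Testing the guards

We use Chinese remaindering, a standard device in lower bounds for unary and one-counter systems (see, for example, [11]).

Each guard is a conjunction of conditions of the forms $m\mid t$, $m\nmid t$, $Q(t,S)=0$ and $Q(t,S)\ne0$. Here $Q$ is an integer polynomial of degree at most two, and $|Q|\le\ell^{O(1)}$ in the range (11). In that range, $Q=0$ holds exactly when $Q$ vanishes modulo each of the first $O(\log\ell)$ primes $p_j$. These primes, and the prime factors of $m$, are $O(\log^2\ell)$. In particular they are at most $\ell/4$.

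By listing residue pairs, each guard becomes, on the range (11), a polynomial-size conjunction of clauses. Each clause is a disjunction of atoms

$$
(t,S)\equiv(\alpha,\beta)\pmod p .
$$

The conditions $m\mid t$ and $Q=0$ give one clause per prime. Their negations give a single clause. No clause is empty, since each individual condition is satisfiable.

The test of an ordinary edge has three parts.

1. Chance picks a clause uniformly, with weight 0.
2. The controller picks an atom of that clause, and chance then picks $c\in\{2,3\}$ uniformly. This is a single step of weight 0.
3. The play enters $G(c,p,r)$, where $r=(c(\alpha+2)-\beta)\bmod p$.

Lemma 8 applies because $t+2\le23nm+2\le2\ell/3$. The congruence

$$
c(t+2)-S\equiv c(\alpha+2)-\beta\pmod p
$$

holds for both $c=2$ and $c=3$ exactly when the atom holds.

For a history $h$ of ordinary edges, with length $t$ and total weight $S$, define

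$$
\Phi(h)=\frac12\sum_{c\in\{2,3\}}\Big(c-\frac{c(t+2)-S}{2\ell}\Big)=\frac52-\frac{5(t+2)-2S}{4\ell}.
$$

By Lemma 8, the test has value exactly $\Phi$ if the guard holds. Otherwise its value is at most $\Phi-1/(16\ell M)$, where $M$ bounds the number of clauses in a guard. An ordinary edge of weight $w$ updates $\Phi$ with $\mu_e=1$ and $\varphi_e=(2w-5)/(4\ell)$.

Now let $e$ be a read edge that follows an honest history $h$. We have

$$
5t-2S=\tfrac72(t-S)+\tfrac32(t+S),
$$

and $t+S$ is a known constant depending only on $e$. By (13),

$$
\Phi(h)=A_e-\frac{7m(2i'-1)}{8\ell}
$$

for an explicit rational $A_e$. Put $\mu_e=8\ell/(7m^2)$ and $\varphi_e=-\mu_eA_e$. Then $\Phi(he)=-(2i'-1)/m$. By Lemma 7, the test has value $\Phi(he)$ if $b_{i'}=1$, and $\Phi(he)-1/m$ otherwise.

So (5) holds with $K=16\ell M$. The protocol and its tests have polynomial size, and their weights have absolute value $O(\log^2\ell)$. Lemmas 6, 5 and 4 now give EXPSPACE-hardness for weights in $\{0,1\}$.

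This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3(2)

**Membership.** For a maximal end component $M$, let $\lambda_M$ be the largest value of $f$ that the controller can guarantee from some state of $M$, when she stays in $M$ and chance is adversarial. By [1], the optimal expectation of $g$ equals the optimal ordinary mean payoff after all weights in each $M$ are replaced by $\lambda_M$. It therefore suffices to compute $\lambda_M$ in polynomial space.

We use the good-window characterisation from [2]. We have $\lambda_M\ge\lambda$ exactly when $M$ has a nonempty sub-MDP in which, from every state, the controller can force $S_k\ge\lambda k$ for some $1\le k\le\ell$. For necessity, take the winning region. For sufficiency, restart the strategy whenever this inequality first holds.

For a given sub-MDP, the condition is that $Y_\ell(s)\ge0$ at every state, where

$$
Y_0=0,\qquad Y_{i+1}(s)=\max_{a}\ \min_{(w,s')\in\operatorname{supp}a}\big(w-\lambda+\max(0,Y_i(s'))\big)
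$$

and $a$ ranges over the actions of the sub-MDP at $s$. This iteration stores two vectors of polynomial bit length and a binary counter. All sub-MDPs and all $\lambda\in\Lambda$ can be enumerated in polynomial space.

**Hardness.** In a *punctual reachability game*, the controller must be in a target set $F$ after exactly $T$ moves, where $T$ is given in binary. Deciding the winner is PSPACE-complete [12, Theorem 1]. We may assume that there are no dead ends.

Replace the opponent by uniform random choices. Add a new initial state $z$ with a single edge to the old initial vertex. Divert every step from an old vertex to $z$ with probability $1/2$. Give height 0 to $z$, height $-1$ to the vertices of $F$, and height $-2$ to all others. The weight of a step is the change in height. Put $\ell=T+1$.

A window that starts outside $z$ has value at least $-1/\ell$. So does a window that starts at $z$ and revisits $z$ within $\ell$ steps. Any other window has value at least $-1/\ell$ exactly when its $\ell$-th step ends in $F$.

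If the controller wins the game, she restarts her winning strategy at each visit to $z$. This ensures $g\ge-1/\ell$.

Otherwise the opponent has a spoiling strategy. The state $z$ is almost surely visited infinitely often. After each visit, with conditional probability bounded away from zero, chance follows the spoiling strategy for $T$ moves without a diversion. So, under every strategy, almost surely infinitely many windows have value below $-1/\ell$. Only finitely many window values are possible, so $\sup_\sigma\mathbb E^\sigma[g]<-1/\ell$.

Lemma 4 reduces the weights to $\{0,1\}$. ∎
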